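# A gauge covariant and multiplicatively renormalizable truncation of the Schwinger–Dyson equations for massive QED, and its solution in Minkowski space

Claude

*Autonomous unpublished manuscript*

## Abstract

A truncation of the Schwinger–Dyson equations (SDEs) for the QED propagators should respect the Ward–Green–Takahashi identity, gauge covariance, multiplicative renormalizability, and the spectral representation. Jia's dissertation leaves open the construction of such a truncation for massive fermions. We give one, in the form of an explicit fermion-photon vertex built from the propagators alone. In the quenched approximation the resulting SDE has a unique solution, within a natural class, for every coupling and covariant gauge. Its divergences are removed exactly by two renormalization constants, and its spectral functions in four dimensions are obtained in closed form. With the photon unquenched, the coupled equations are solved by quadratures and are multiplicatively renormalizable to all orders. We also show that the gauge covariance condition of Jia and Pennington is sufficient but not necessary, and give the condition that follows from the transformation law of the vertex.

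## 1 Introduction

The SDEs for the fermion and photon propagators close only after an Ansatz is made for the fermion-photon vertex. The Ansatz is constrained by the Ward–Green–Takahashi identity (WGTI), by the Landau–Khalatnikov–Fradkin transformation (LKFT) between covariant gauges [1], and by multiplicative renormalizability. To be usable at timelike momenta, it must also produce a fermion propagator with a spectral representation.

These requirements have so far been met in part. The Ball–Chiu vertex [2] solves the WGTI. The Curtis–Pennington vertex [3] adds multiplicative renormalizability in the quenched approximation. For massless fermions, gauge covariant quenched equations are known [4], and the Kızılersü–Pennington vertex [5] imposes renormalizability on both propagators. With massive fermions these vertices give gauge dependent results [6]. Other constructions address the gauge independence of the critical coupling [7]. One can also solve the SDE in one gauge and apply the LKFT afterwards [8], but the transformed propagator then generally fails to solve the truncated equation.

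In Minkowski space the standard Ansatz is the Gauge Technique, which Delbourgo and West solved in the Landau gauge [9]. Its gauge covariance has been established only asymptotically, even with transverse corrections [10]. A renormalizable modification was solved in Ref. [11], whose erratum finds that on-shell renormalization works in the Yennie gauge only. Jia and Pennington derived a gauge covariance condition for truncations in spectral form [12]. The dissertation [13] collects these results, shows that the Gauge Technique is not renormalizable, and concludes by asking for an Ansatz that meets all the requirements.

We construct such an Ansatz, Eq. (17), with the following properties.

1. It satisfies the WGTI, has the correct charge conjugation property, is free of kinematic singularities, and reduces to $\gamma_\mu$ for a free propagator of any mass. It contains neither the gauge parameter nor a renormalization scale.
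2. It obeys the LKFT exactly. Both propagator SDEs are gauge covariant, and the vacuum polarization is gauge independent.
3. The quenched SDE has exactly one admissible solution, Eq. (21), for every coupling, gauge and positive bare mass. Its renormalization constants are exactly $Z_m=e^{-3\alpha/(4\pi\epsilon)}$ and $Z_1=Z_2=e^{-\alpha\xi/(4\pi\epsilon)}$.
4. In four dimensions this solution has the spectral functions in Eq. (29).
5. The unquenched equations are multiplicatively renormalizable to all orders in $\alpha$.

To our knowledge, no earlier Ansatz for massive fermions in four dimensions combines these properties.

Section 2 derives the gauge covariance requirement and compares it with that of Refs. [12, 13]. Section 3 constructs the vertex. Section 4 solves the fermion SDE, and Section 5 renormalizes the solution. Section 6 gives the propagator in Minkowski space. The Appendix treats the one-loop integral with a dressed photon.

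**Notations and conventions.** We use $d=4-2\epsilon$ with $0<\epsilon<1/2$, and define the four-dimensional theory by $\epsilon\to0$. Until Section 6 we work in Euclidean coordinate space, with $\hat v=\gamma\cdot v$. For two points put $X=x_1-x_2$, $r=|X|$ and $n=X/r$. A prime denotes $d/dr$. The fermion propagator is
$$S(X)=B(r)+\hat nA(r),$$
with scalar component $B$ and vector component $A$.

Let $(m^2-\partial^2)\Delta_m=\delta(X)$. The free propagator $S_m=(m-\hat\partial)\Delta_m$ has $B_m=m\Delta_m$ and $A_m=-\Delta_m'$. In particular $S_0=\hat nA_0$, with $A_0=(d-2)\Delta_0/r$. With $z=mr$, define
$$N=\frac{\Delta_m}{\Delta_0}=\frac{2(z/2)^{1-\epsilon}K_{1-\epsilon}(z)}{\Gamma(1-\epsilon)} .$$
This function decreases from 1 to 0, and $N\le A_m/A_0\le1$. At large $r$, $A_m/B_m\to1$, and $A_m/A_0$ behaves as a power times $e^{-mr}$.

We call $S$ *admissible* if

- $A$ and $B$ are positive and continuously differentiable for $r>0$;
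- $A/A_0$ and $B/\Delta_0$ have finite positive limits as $r\to0$;
- $A/B\to1$ and $r^{-1}\ln B\to-m<0$ as $r\to\infty$.

The last condition defines the threshold mass $m$ as a functional of $S$. Finally,
$$a=\frac{3\alpha}{4\pi},\qquad \nu=\frac{\alpha\xi}{4\pi},\qquad \kappa=\nu-a .$$

## 2 The gauge covariance requirement on the propagator SDEs

### 2.1 The SDEs in coordinate space

Let $G_\mu(x_1,x_2;x_3)$ be the Fourier transform of $S(k)\Gamma_\mu(k,p)S(p)$, with the photon attached at $x_3$. The WGTI reads
$$\frac{\partial G_\mu}{\partial x_{3\mu}}=[\delta(x_3-x_2)-\delta(x_3-x_1)]\,S(X).\tag{1}$$
In momentum space the photon propagator is $(\delta_{\mu\sigma}-q_\mu q_\sigma/q^2)\tilde D(q^2)+\xi q_\mu q_\sigma/q^4$. We write $D^T_{\mu\sigma}$ for the Fourier transform of the first term and $D(r)$ for that of $\tilde D$. The quenched approximation is $D=\Delta_0$.

The second term, multiplied by $e^2$, transforms into $\xi\,\partial_\mu\partial_\sigma\chi$, where
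$$\chi(r)=\frac{e^2r^2\Delta_0(r)}{4\epsilon}\propto r^{2\epsilon},\qquad \chi'=\frac{e^2r\Delta_0}{2}.\tag{2}$$
Its contribution to the loop follows from Eq. (1) after an integration by parts [4]. The odd function $\partial_\mu\chi$ is zero at the origin in dimensional regularization. The fermion SDE therefore becomes
$$\mathcal E_\xi[S]\equiv(\hat\partial+m_B+\xi\chi'\hat n)S+\Lambda[S]=\delta(X),\tag{3}$$
$$\Lambda[S]=e^2\int d^dx_3\,\gamma_\mu D^T_{\mu\sigma}(x_1-x_3)\,G_\sigma(x_1,x_2;x_3).\tag{4}$$
We call $\Lambda$ the *loop* of the vertex. For $\epsilon>0$ the loops below are locally integrable. Equation (3) is then equivalent to $\mathcal E_\xi[S]=0$ for $r>0$, together with $A/A_0\to1$ as $r\to0$.

The vacuum polarization is proportional to $e^2\,\mathrm{Tr}\,\gamma_\mu G_\sigma(x_1,x_1;x_3)$. In dimensional regularization it is determined by its values at $x_3\ne x_1$.

### 2.2 The requirement and its spectral form

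The LKFT from the Landau gauge multiplies both $S$ and $G_\mu$ by $e^{-\xi\chi(r)}$ [1]. Consider an Ansatz with no explicit dependence on $\xi$. Since $\hat\partial\chi=\chi'\hat n$, Eq. (3) gives
$$\mathcal E_\xi[e^{-\xi\chi}S]=e^{-\xi\chi}\mathcal E_0[S]\quad\Longleftrightarrow\quad\Lambda[e^{-\xi\chi}S]=e^{-\xi\chi}\Lambda[S].\tag{5}$$
When this holds, the LKFT maps solutions to solutions, because $\chi(0)=0$. It holds for every vertex that obeys its own LKFT.

References [12, 13] consider vertices linear in the spectral functions $\rho=(\rho_1,\rho_2)$. They write the SDE as $[1+\Omega(\xi)]\rho=0$ and the LKFT as $\rho(\xi)=\mathcal K(\xi)\rho(0)$, with $\mathcal K=\mathrm{diag}(\mathcal K_1,\mathcal K_2)$. They state that solutions are covariant if and only if
$$\Omega(\xi)=\mathcal K(\xi)\,\Omega(0)\,\mathcal K(-\xi).\tag{6}$$

Equation (5) leads to a different relation. The first row of $1+\Omega$ is the scalar component of the SDE divided by $s$, and scalar components transform with $\mathcal K_2$. The second row is the vector component, which transforms with $\mathcal K_1$. For a linear vertex, Eq. (5) therefore reads
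$$1+\Omega(\xi)=\mathrm{diag}\big(s^{-1}\mathcal K_2(\xi)\,s,\ \mathcal K_1(\xi)\big)\,[1+\Omega(0)]\,\mathcal K(-\xi).\tag{7}$$

To see that the difference matters, take $G_\mu\propto q_\mu$, with its coefficient fixed by the WGTI. Then $\Lambda=0$, and the solution in every gauge is $e^{-\xi\chi}S_{m_B}$, which is exactly covariant. Here $\Omega_{21}=-m_B\,\delta(s-s')$ for all $\xi$. Equation (6) would require $\mathcal K_1=\mathcal K_2$, which is false [13, Chapter 7].

Therefore Eq. (6) is sufficient for covariance but not necessary. We use Eq. (5), which also applies to nonlinear vertices. This generality is useful, because a linear vertex that is bare for every free propagator is, by superposition, the Gauge Technique itself.

## 3 Construction of the vertex

### 3.1 The one-loop integral

Let $G_{m,\mu}=S_m(x_1-x_3)\gamma_\mu S_m(x_3-x_2)$, and let $\Lambda_m$ be its loop. We need this loop in the form
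$$\Lambda_m=(m\delta_m-\lambda'\hat n)S_m-(\hat\partial+m)(y_1S_0)\qquad(r>0),\tag{8}$$
$$y_1(r)=\int_r^\infty g(t)N(t)\,dt,\qquad \delta_m=y_1(0)=-\lambda(0).\tag{9}$$
These equations say that $\lambda S_m+y_1S_0$ is the one-photon correction to the Landau gauge propagator when $m_B=m(1-\delta_m)$.

In the quenched approximation we claim that
$$g=\lambda'=\xi_Y\chi'\propto r^{3-d},\qquad \xi_Y=\frac{d-1}{d-3}.\tag{10}$$
The number $\xi_Y$ is the $d$-dimensional Yennie gauge parameter [14].

To verify the claim, start from $D^T_{\mu\sigma}=\tfrac12\Delta_0[\delta_{\mu\sigma}+(d-2)n_\mu n_\sigma]$. It gives $\gamma_\mu S_m\gamma_\sigma D^T_{\mu\sigma}=(d-1)m\Delta_0\Delta_m$. Hence $\Lambda_m=m(m-\hat\partial)f$, where $f$ is the decaying solution of
$$(m^2-\partial^2)f=(d-1)e^2\Delta_0\Delta_m=-2g'\Delta_m .$$
For radial $F$ and $r>0$ we have $\partial^2(F\Delta_0)=\Delta_0(gF')'/g$. Taking $F=N$ gives $(gN')'=m^2gN$, and so $y_1=-gN'/m^2$. Then $f=\delta_m\Delta_m-y_1\Delta_0$ satisfies
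$$(m^2-\partial^2)f=\Delta_0\big[-(g^2N)'/g+gN'\big]=-2g'\Delta_m .$$
No delta-function arises at the origin, because $\delta_mN-y_1$ vanishes there.

Using $A_m=NA_0-N'\Delta_0$, the scalar and vector components of $\Lambda_m$ are
$$m^2f=m\delta_mB_m-gA_m+gNA_0,\qquad -mf'=m\delta_mA_m-gB_m-my_1A_0 .$$
Since $\hat\partial S_0=0$ for $r>0$, these are the components of Eq. (8).

The Appendix establishes Eqs. (8) and (9) for the dressed photon, where $g$ and $\lambda'$ differ. We keep them distinct from here on.

### 3.2 A gauge covariant substitute for the Gauge Technique

For admissible $S$ with threshold mass $m$, define
$$P=\frac{A}{A_m},\qquad Q=\frac{B}{B_m},\qquad y=\frac{A_m}{A_0}\Big(\frac PQ-1\Big),\qquad\text{so that}\qquad S=Q\,(S_m+yS_0).\tag{11}$$
The function $1+y$ is bounded and bounded away from zero, and $y$ decays exponentially.

Let $\varphi(r)$ be a positive constant or an LKFT factor. Since $\ln\varphi=o(r)$, the replacement $S\to\varphi S$ leaves $m$ and $y$ unchanged and multiplies $P$ and $Q$ by $\varphi$. The invariant $M=m/(1+y)$ plays the role of a running mass.

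Split $G_{m,\mu}$ into the parts with odd and even numbers of Dirac matrices, and put
$$G^{(0)}_\mu=P(r)\,G^{\rm odd}_{m,\mu}+Q(r)\,G^{\rm even}_{m,\mu}.\tag{12}$$
The two parts satisfy Eq. (1) with $\hat nA_m$ and $B_m$, respectively, in place of $S$. Because $P$ and $Q$ do not depend on $x_3$, $G^{(0)}_\mu$ satisfies Eq. (1) with the full $S$.

For the same reason $P$ and $Q$ factor out of Eq. (4). They multiply the scalar and vector components of $\Lambda_m$, respectively. With $S^\times=PB_m+\hat nQA_m$, the loop is
$$\Lambda^{(0)}=m\delta_mS^\times-\lambda'\hat nS+PgNA_0-m\,Qy_1S_0 .\tag{13}$$
This is gauge covariant. However, the divergent constant $\delta_m$ multiplies $S^\times$ rather than $S$, so it cannot be absorbed into $m_B$. A transverse term is required.

### 3.3 Transverse vertices with a prescribed loop

We insert derivatives of the field strength along the segment from $x_1$ to $x_2$. Such terms are familiar from light-cone expansions [15]. Let $\tau(u;X)$ have only scalar and vector components, and let $\bar u=1-u$. With derivatives acting on $x_3$, define
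$$T_\mu[\tau]=\hat n\,n_\sigma(\partial_\sigma\partial_\mu-\delta_{\sigma\mu}\partial^2)\int_0^1du\,\tau(u;X)\,\frac{\delta(x_3-x_1+uX)+\delta(x_3-x_2-uX)}{\mathcal D(ur)+\mathcal D(\bar ur)},\tag{14}$$
where $\mathcal D(r)=-(d-1)e^2D'(r)/r$. This term has zero divergence, so it does not affect the WGTI.

In Eq. (4), the differential operator converts $D^T$ into $(\partial_\sigma\partial_\mu-\delta_{\sigma\mu}\partial^2)D$. At the point $tn$ with $t>0$,
$$e^2n_\sigma(\partial_\sigma\partial_\mu-\delta_{\sigma\mu}\partial^2)D=e^2n_\mu(D''-\partial^2D)=n_\mu\mathcal D(t).$$
The two delta-functions set $t=ur$ and $t=\bar ur$, which cancels the denominator. Since $\hat n^2=1$,
$$\text{the loop of }T_\mu[\tau]\text{ is }\int_0^1\tau(u;X)\,du .\tag{15}$$

This gives a converse to Section 2.2. Suppose a functional $\Lambda$ satisfies Eq. (5) and $\Lambda[S_m]=\Lambda_m$. Then it is the loop of $G^{(0)}_\mu+T_\mu[\Lambda-\Lambda^{(0)}]$, a vertex that obeys the WGTI and the LKFT and is bare on free propagators. Therefore these three principles place no further restriction on the loop.

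### 3.4 The Ansatz

We choose
$$\tau(u;X)=\frac{mr}{\bar u^2}\,g(t)\left[\frac{N(t)+y(t)}{[1+y(t)]^2}\,S(X)-N(t)\,S^\times(X)\right]_{t=ru/\bar u}+R(X),$$
$$R=QA_0\left[g\,y\Big(1-\frac{NA_0}{A_m}\Big)-m\,\hat n\int_r^\infty g\,y\,dt\right].\tag{16}$$
At short distances $t$, the first term replaces $mS^\times$ in the divergence of Eq. (13) by $M(t)S$. The term $R$ stays finite as $\epsilon\to0$, and is chosen to make the SDE solvable. The Ansatz is
$$\boxed{\,G_\mu=P\,G^{\rm odd}_{m,\mu}+Q\,G^{\rm even}_{m,\mu}+T_\mu[\tau]\,}\tag{17}$$

Adding Eqs. (13) and (15), with $dt=r\,du/\bar u^2$, gives its loop:
$$\Lambda[S]=(c-\lambda'\hat n)S-Q\,(\hat\partial+m)(YS_0),$$
$$Y(r)=\int_r^\infty g\,(N+y)\,dt,\qquad c=m\int_0^\infty g\,\frac{N+y}{(1+y)^2}\,dt .\tag{18}$$
Here we used $(\hat\partial+m)(YS_0)=-g(N+y)A_0+mYS_0$.

The WGTI has already been checked. The other properties follow.

**Parameters and free limit.** The factor $e^2$ cancels between $g$ and $\mathcal D$, and neither $\xi$ nor $m_B$ appears. For $S=S_m$ we have $P=Q=1$, $y=0$ and $\tau=0$. Hence $\Gamma_\mu=\gamma_\mu$, and both propagators agree with perturbation theory at one loop.

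**Gauge covariance.** At fixed $m$ and $y$, Eq. (17) is linear in $P$ and $Q$. Therefore $G_\mu[\varphi S]=\varphi\,G_\mu[S]$. For $\varphi=e^{-\xi\chi}$ this is the LKFT of the vertex, and it implies Eq. (5). For constant $\varphi$ it gives $Z_1=Z_2$.

**Charge conjugation.** The vertex must change sign when $x_1\leftrightarrow x_2$, the order of the Dirac matrices is reversed, and $\gamma_\mu\to-\gamma_\mu$. Both parts of $G_{m,\mu}$ do so. In Eq. (14), $\hat n\tau$ is invariant, the two delta-functions are exchanged, and $n_\sigma$ changes sign.

**Kinematic singularities.** The function $G^{(0)}_\mu$ is integrable in the two coordinate differences and decays exponentially. Its Fourier transform is therefore smooth.

In the quenched case $\mathcal D\propto r^{-d}$, so the reciprocal of the denominator in Eq. (14) is at most a constant times $(u\bar ur)^d$. This outweighs the endpoint factor $u^{3-d}\bar u^{d-5}$ in $\tau$. The weight in Eq. (14) is thus bounded in $u$ and decays exponentially in $r$. Consequently $T_\mu$ is a quadratic polynomial in $q=k-p$ times a smooth function of the Euclidean momenta. This includes the points $q=0$ and $k^2=p^2$. At each order in $\alpha$, dressing the photon changes these bounds only by logarithms.

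**Vacuum polarization.** As $x_2\to x_1$, the support of $T_\mu$ shrinks to $x_3=x_1$. The even part drops out of the trace, and $P(0)=1$ for every solution of Eq. (3). The vacuum polarization therefore equals the one-loop function for a fermion of mass $m$. It is transverse, and it is gauge independent because $m$ is invariant under the LKFT.

## 4 Solving the SDE for the fermion propagator

In this section the photon is quenched, so $g$ and $\lambda'$ are positive multiples of $r^{-1+2\epsilon}$. Let $S$ be an admissible solution, and define
$$w=y-Y,\qquad b=m_B+c-m,\qquad \eta=(\ln Q+\xi\chi-\lambda)' .$$
Substituting Eqs. (11) and (18) into Eq. (3) gives, for $r>0$,
$$Q(\hat\partial+m)(wS_0)+(b+\eta\hat n)S=0.$$
Its components are
$$QA_0w'+bB+\eta A=0,\qquad mQA_0w+bA+\eta B=0.\tag{19}$$

We first show that $b$, $w$ and $\eta$ all vanish. At large $r$ we have $P/Q\to1$, so $y=o(A_m/A_0)$. Since $g\to0$, also $Y=o(A_m/A_0)$. Dividing the second equation by $B=QB_m$ then gives $\eta\to-b$. But $\ln Q+\xi\chi-\lambda=o(r)$, so $b=0$.

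Eliminating $\eta$ now leaves $w'=m(A/B)w$. Thus $|w|$ is nondecreasing, while it tends to zero at infinity. Hence $w=0$ and $\eta=0$.

The SDE is therefore equivalent to
$$y'=-g\,(N+y),\qquad (\ln Q)'=\lambda'-\xi\chi',\qquad m_B=m-c,\qquad Q(0)[1+y(0)]=1,\tag{20}$$
with $y$ decaying exponentially.

Put $\omega(r)=\int_0^rg\,dt$. The homogeneous solution $e^{-\omega}$ of the first equation does not decay exponentially, so $y$ is unique. The same equation turns the integrand of $c$ into a total derivative:
$$c=m\int_0^\infty\Big(\frac1{1+y}\Big)'dt=m\,(1-Z),\qquad Z\equiv\frac1{1+y(0)} .$$
We obtain
$$\boxed{\,S=Z\,e^{\lambda+\delta_m-\xi\chi}\,(S_m+yS_0),\qquad y(r)=\int_r^\infty e^{\omega(t)-\omega(r)}g(t)N(t)\,dt,\qquad m_B=Zm\,}\tag{21}$$
In the quenched case $\lambda+\delta_m=\omega=\xi_Y\chi$. Since $y\ge0$, and $y=O(gN)$ at large $r$, this propagator is admissible.

It remains to determine $m$ from $m_B$. An integration by parts gives
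$$Z^{-1}=\int_0^\infty e^{\omega(z/m)}\Big(-\frac{dN}{dz}\Big)dz .\tag{22}$$
Here $-dN/dz$ is a probability density independent of $m$, and $\omega$ is increasing with $\omega(0)=0$. Hence $Z$ is continuous and increasing in $m$, with $0<Z<1$ and $Z\to1$ as $m\to\infty$. The map $m\mapsto Zm$ is thus a bijection of $(0,\infty)$.

Therefore, for every $e^2>0$, $m_B>0$ and real $\xi$, the quenched SDE has exactly one admissible solution. Its threshold mass does not depend on $\xi$.

## 5 Primitive divergences of the truncation

### 5.1 The quenched approximation

Set $e^2=4\pi\alpha\mu^{2\epsilon}$, $\bar\mu^2=4\pi e^{-\gamma_E}\mu^2$ and $L=2\gamma_E+\ln(\bar\mu^2/m^2)$. Equation (2) becomes
$$\chi=\frac{\alpha\,\Gamma(1-\epsilon)}{4\pi\epsilon}(\pi\mu^2r^2)^\epsilon .$$
With $\xi_Y=3+4\epsilon+O(\epsilon^2)$, we find
$$\xi\chi=\nu\Big[\frac1\epsilon+L+2\ln\frac z2\Big]+O(\epsilon),\qquad \omega=a\Big[\frac1\epsilon+\frac43+L+2\ln\frac z2\Big]+O(\epsilon).$$

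For $\epsilon\le1/4$, the difference $\omega-a/\epsilon$ is bounded above by a constant times $1+\sqrt z$. Dominated convergence then applies to the integrals in Eqs. (21) and (22) at fixed $m$. We use $-dN/dz\to zK_0(z)$ and the standard integral
$$\int_0^\infty\frac{dz}{z}\Big(\frac z2\Big)^{2\beta+j}K_j(z)=\tfrac14\Gamma(\beta)\Gamma(\beta+j).\tag{23}$$
They give $e^{a/\epsilon}Z\to e^{-a(4/3+L)}/\Gamma(1+a)^2$.

Therefore all divergences are removed, at any coupling, by
$$Z_m=e^{-a/\epsilon},\qquad Z_1=Z_2=e^{-\nu/\epsilon}.\tag{24}$$
The limits of $m_B/Z_m$ and $S/Z_2$ are
$$m_R=\frac{m\,e^{-a(4/3+L)}}{\Gamma(1+a)^2},\qquad S_R=C\Big(\frac z2\Big)^{-2\kappa}(S_m+yS_0),$$
$$C=\frac{e^{-\nu L}}{\Gamma(1+a)^2},\qquad y=2a\,z^{-2a}\int_z^\infty t^{2a}K_1(t)\,dt .\tag{25}$$

The functions $P/Z_2$, $Q/Z_2$ and $y$ converge, so the renormalized vertex is finite too. Near the origin $P\sim r^{-2\nu}$, and the smoothness argument of Section 3.4 remains valid in four dimensions for $\nu<1$.

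As a check, $m_R\propto\bar\mu^{-3\alpha/(2\pi)}$, and $m_R=m[1-\alpha/\pi+O(\alpha^2)]$ at $\bar\mu=m$. These are the known one-loop running and the known relation between the $\overline{\rm MS}$ and on-shell masses.

### 5.2 Unquenching the photon

By Section 3.4, the photon SDE is solved by the geometric series of one-loop vacuum polarizations of mass $m$. It is renormalized by
$$e^2=\frac{4\pi\alpha\mu^{2\epsilon}}{Z_3},\qquad Z_3=1-\frac{\alpha}{3\pi\epsilon},$$
and the product $e^2\xi$ is not renormalized. In four dimensions this photon has the Landau pole, so here we work order by order in $\alpha$.

Equation (21) satisfies Eq. (20) for any $g$ and $\lambda$, and Eq. (20) implies Eq. (19). Together with this photon, Eq. (21) therefore solves the coupled SDEs to all orders. It remains to identify its divergences.

The Appendix shows that each coefficient of $g$ and $\lambda'$ has a limit as $\epsilon\to0$. It also gives, for some integer $l$ depending on the order,
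$$|g|+|\lambda'|\le\text{const}\times r^{-1+2\epsilon}(1+|\ln mr|)^l,\tag{26}$$
uniformly for $0\le\epsilon\le1/4$. Thus $y_1$ and $y$ are finite for $r>0$, and their coefficients grow at most logarithmically as $r\to0$.

Equations (9) and (20) give
$$\ln Z+\delta_m=-\int_0^\infty g\,\frac{y\,(1-N)}{1+y}\,dt .$$
This is finite as $\epsilon\to0$, because $1-N=O(t)$. Up to finite factors, Eq. (21) therefore says that $m_B$ is $e^{-\delta_m}$ and $S$ is $e^{\lambda-\xi\chi}$.

The poles of $\delta_m$ and $\lambda$ follow from the perturbative renormalizability of QED [16]. For any number $N_f$ of flavors there are mass independent minimal subtraction constants that make the propagators finite at each order in $\alpha$. For each such constant $\mathcal Z$, the quantity $[\beta(\alpha)-2\epsilon\alpha]\,\partial_\alpha\ln\mathcal Z$ is finite.

Let $z_m$ and $z_2$ be the terms of order $1/N_f$, at fixed $\alpha N_f$, in the mass and Landau gauge field constants of full QED. At this order the only diagram is the one-photon correction with our dressed photon. From $m(1-\delta_m)=m_R(1+z_m)$, the renormalized propagator of full QED at this order is
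$$S_{m_R}+m(\delta_m+z_m)\,\partial_mS_m+(\lambda-z_2)S_m+y_1S_0 .$$
This expression is finite, and so is $y_1$. The matrices $S_m$ and $\partial_mS_m$ are linearly independent for generic $r$. Hence $\delta_m+z_m$ and $\lambda-z_2$ are finite.

Setting $N_f=1$ in these series, we conclude that the coupled truncated equations are multiplicatively renormalizable to all orders, with
$$Z_m=e^{z_m},\qquad Z_1=Z_2=e^{z_2-\nu/\epsilon},\qquad Z_3=1-\frac{\alpha}{3\pi\epsilon}.\tag{27}$$
These constants are mass independent and obey the renormalization group equations with $\beta=2\alpha^2/(3\pi)$. In particular $Z_m$ and $Z_3$ satisfy the recurrence relations in Chapter 6 of Ref. [13]. The anomalous dimensions coincide with the leading large-$N_f$ ones of full QED [17].

## 6 The fermion propagator in Minkowski space

We return to the quenched solution in four dimensions, Eq. (25). The spectral representation
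$$S_F(p)=\gamma\cdot p\,S_1(p^2)+S_2(p^2),\qquad S_j(p^2)=\int_{m^2}^\infty ds\,\frac{\rho_j(s)}{p^2-s+i\varepsilon}$$
corresponds to $S_R=\int ds\,[\rho_2(s)-\rho_1(s)\hat\partial]\Delta_{\sqrt s}$. Put $x=s/m^2$ and define the moments
$$\mathcal M_1(\beta)=m^2\int dx\,x^{-\beta}\rho_1,\qquad \mathcal M_2(\beta)=m\int dx\,x^{-\beta}\rho_2 .$$

### 6.1 The spectral functions

From Eq. (25),
$$\frac{B}{m\Delta_0}=C\Big(\frac z2\Big)^{-2\kappa}zK_1(z),\qquad \frac A{A_0}=C\Big(\frac z2\Big)^{-2\kappa}\Big[\frac{z^2}2K_2(z)+y\Big].$$
We apply the Mellin transform $2\int_0^\infty(dz/z)(z/2)^{2\beta}$ to both functions. By Eq. (23), their spectral representations transform into $\Gamma(\beta)\Gamma(\beta+1)\mathcal M_2$ and $\Gamma(\beta)\Gamma(\beta+2)\mathcal M_1$.

The equation $z\,dy/dz=-2a(zK_1+y)$ shows that the transform of $y$ is $a\,\Gamma(\beta)\Gamma(\beta+1)/(\beta-a)$ for $\mathrm{Re}\,\beta>a$. The square bracket therefore transforms into $\Gamma(\beta+1)^2(\beta+1-a)/(\beta-a)$. The factor $(z/2)^{-2\kappa}$ shifts $\beta$ to $\beta-\kappa$. The required moments are thus
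$$\mathcal M_1=C\,\frac{\beta+1-\nu}{\beta-\nu}\,\frac{\Gamma(\beta+1-\kappa)^2}{\Gamma(\beta)\Gamma(\beta+2)},\qquad \mathcal M_2=C\,\frac{\Gamma(\beta-\kappa)\Gamma(\beta+1-\kappa)}{\Gamma(\beta)\Gamma(\beta+1)}.\tag{28}$$

To invert them, define for $j=0,1$
$$h_j(x)=\theta(x-1)\,\frac{(x-1)^{2\kappa-1}}{\Gamma(2\kappa)}\,{}_2F_1(\kappa,\kappa+j;2\kappa;1-x).$$
For $\mathrm{Re}\,\beta>\kappa>0$, a tabulated integral [18, §7.512] gives
$$\int_1^\infty dx\,x^{-\beta}h_j(x)=\frac{\Gamma(\beta-\kappa)\Gamma(\beta+j-\kappa)}{\Gamma(\beta)\Gamma(\beta+j)} .$$
This inverts $\mathcal M_2$ directly. For $\mathcal M_1$, write
$$\mathcal M_1=C\,\frac{\Gamma(\beta+1-\kappa)^2}{\Gamma(\beta+1)^2}\left[1+\frac{\nu}{(\beta-\nu)(\beta+1)}\right].$$
The ratio of Gamma functions is the moment of $h_0/x$. The last fraction is the moment of $\nu(x^{\nu-1}-x^{-2})/(1+\nu)$ on $x>1$. The convolution theorem then gives
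$$\boxed{\,\rho_1=\frac C{m^2}\left[\frac{h_0(x)}x+\frac\nu{x^2}\int_1^xdx'\,h_0(x')\,\frac{(x/x')^{1+\nu}-1}{1+\nu}\right],\qquad \rho_2=\frac Cm\,h_1(x)\,}\tag{29}$$

For $\kappa>0$ and $\mathrm{Re}\,\beta>\nu$, all these integrals converge absolutely. Equality of the Mellin transforms therefore proves the representation.

Near $x=1$, $h_j$ is a series in the distributions $(x-1)_+^{2\kappa+l-1}/\Gamma(2\kappa+l)$, with coefficients polynomial in $\kappa$. It consequently continues to an entire family of tempered distributions supported on $x\ge1$. At fixed $a$ and $r>0$, both sides of the representation are analytic in $\nu$. Therefore Eq. (29) holds for every coupling and every covariant gauge.

### 6.2 The propagator functions

For $\nu<1$ the spectral integrals need no subtraction. Their Taylor coefficients in $p^2/m^2$ are the moments at $\beta=1,2,\dots$, so that
$$S_1=-\frac C{m^2}\,\frac{(2-\nu)\,\Gamma(2-\kappa)^2}{2(1-\nu)}\;{}_4F_3\Big(2-\kappa,2-\kappa,1-\nu,3-\nu;\;3,2-\nu,2-\nu;\;\frac{p^2}{m^2}\Big),$$
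$$S_2=-\frac Cm\,\Gamma(1-\kappa)\Gamma(2-\kappa)\;{}_2F_1\Big(1-\kappa,2-\kappa;2;\frac{p^2}{m^2}\Big).\tag{30}$$
These functions are holomorphic away from the real half-line $p^2\ge m^2$. There are no complex singularities at any coupling. For $\nu\ge1$ subtractions are needed, as they are for the LKFT of a free propagator.

**Infrared and ultraviolet limits.** Near threshold $\rho_j\propto(s-m^2)^{-1+\alpha(\xi-3)/(2\pi)}$, which is the known infrared exponent of QED [19]. At short distances $A/A_0\propto r^{-2\nu}$ and $M\propto r^{2a}$, in agreement with Eq. (24).

**The Landau gauge.** At $\nu=0$, Eq. (29) has the form found by Delbourgo and West [9]. They obtained it from an equation whose divergences cannot be absorbed into $Z_2$ and $Z_m$ [13, Chapter 5]. Here that function and all its gauge transforms solve a single renormalizable truncation.

**The Yennie gauge.** At $\xi=3$ we have $\kappa=0$ and $h_j=\delta(x-1)$. Then
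$$\rho_1=C\left[\delta(s-m^2)+\frac{a\,\theta(x-1)}{(1+a)m^2}\big(x^{a-1}-x^{-2}\big)\right],\qquad \rho_2=Cm\,\delta(s-m^2).$$
The propagator has a free-particle pole, and the positivity condition $\sqrt s\,\rho_1\ge|\rho_2|$ holds at every coupling.

## 7 Conclusions and outlook

The WGTI, exact gauge covariance, multiplicative renormalizability and the spectral representation can be satisfied together in massive QED. Equation (17) is a vertex that does so, and Eqs. (29) and (30) give its quenched solution in Minkowski space. The construction rests on two facts. Functions of the fermion separation factor out of the loop integral, and the transverse term in Eq. (14) can produce any prescribed loop.

The second fact also shows that these principles do not determine the vertex uniquely. The finite terms in Eq. (16) were chosen for solvability, and the quenched propagator is guaranteed to agree with full QED only through one loop.

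We have controlled the projections of the vertex that enter the propagator SDEs. We make no claim that its other components reproduce perturbation theory, or that the three-point function has a spectral representation of its own. The unquenched results hold order by order in $\alpha$.

Finally, $m_B=Zm$ with $Z>0$ for $\epsilon>0$, so this truncation has no admissible solution with a dynamically generated mass. By Section 3.3, including that effect, or higher orders of perturbation theory, requires only a different covariant loop $\Lambda$. Preserving renormalizability and the spectral representation under such a change is the next problem.

## Appendix: The one-loop integral with a dressed photon

We establish Eqs. (8), (9) and (26) at each order in the renormalized coupling. We use units with $m=1$, and $l$ denotes an integer that may increase from line to line. All bounds are uniform for $0\le\epsilon\le1/4$.

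Each coefficient of $e^2q^2\tilde D$ is a power of the subtracted one-loop polarization. That function has a limit as $\epsilon\to0$, is cut from $4m^2$, and is bounded by a logarithm. Hence
$$e^2\tilde D=\frac{e_*^2}{q^2}+\int_4^\infty ds'\,\frac{\rho_\gamma(s')}{q^2+s'},\qquad |\rho_\gamma(s')|\le\text{const}\times\frac{\ln^ls'}{s'},$$
with $e_*^2$ finite. Equations (8) and (9) are linear in the photon propagator, and Section 3.1 covers the pole term. In the continuum we treat the two terms of the transverse projector separately.

**The $q_\mu q_\sigma$ term.** This term is longitudinal, so it is evaluated with the WGTI as in Section 2.1. It contributes nothing to $g$ or $\delta_m$. Its contribution to $\lambda'$ is
$$\int_4^\infty\frac{ds'}{s'}\,\rho_\gamma(s')\,(A_0-A_{\sqrt{s'}}).$$
Since $0\le A_0-A_{\sqrt{s'}}\le A_0\min(1,s'r^2)$, this obeys Eq. (26).

**The $\delta_{\mu\sigma}$ term.** Let $\Sigma$ be the corresponding self-energy, and $m\delta_m$ its on-shell value. Define the contributions to $\lambda$ and $y_1$ by
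$$S^{(1)}\equiv-S_m*(\Sigma-m\delta_m)*S_m=\lambda S_m+y_1S_0,$$
and put $g=-y_1'/N$. Applying $\hat\partial+m$ gives Eq. (8).

At fixed $s'$, the absorptive parts of $\Sigma$ are bounded multiples of the two-body phase space. This is $O(s^{-\epsilon})$ and vanishes unless $\sqrt s\ge1+\sqrt{s'}$. We integrate over $s'$ and attach the two free propagators. The result is that $S^{(1)}$ is a constant multiple of $S_m$ plus a spectral integral over $s\ge9$. The spectral functions $\rho^{(1)}_j$ have limits as $\epsilon\to0$ and are $O(s^{-1-\epsilon}\ln^ls)$.

The constant multiple of $S_m$ affects neither $\lambda'$ nor $y_1$. Explicitly, $\lambda'=\tilde\lambda'$, where
$$\tilde\lambda=\int_9^\infty ds\,\rho_2^{(1)}\frac{\Delta_{\sqrt s}}{B_m},\qquad y_1=\int_9^\infty ds\,\rho^{(1)}_1\frac{A_{\sqrt s}}{A_0}-\tilde\lambda\,\frac{A_m}{A_0}.$$
At small $r$ these integrals are cut off exponentially at $s\sim r^{-2}$, so their derivatives are $O(r^{-1+2\epsilon}|\ln r|^l)$. At large $r$, both $\tilde\lambda'$ and $g$ decay exponentially. This proves Eq. (26).

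Finally, for $\epsilon>0$ both Dirac coefficients of $\Sigma$ vanish at infinite momentum. The leading vector and scalar terms of $S_m+S^{(1)}$ at short distance are therefore those of a free propagator of mass $m(1-\delta_m)$. Hence $\lambda(0)=-\delta_m$ and $\lambda(0)+y_1(0)=0$, which completes Eq. (9).
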